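\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SO}{\operatorname{SO}}
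\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\POmega}{\operatorname{P\Omega}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\type}{\mathrm}
\newcommand{\tw}[1]{{}^{#1}}
\newcommand{\nor}{\trianglelefteq}

\title{Real $2$-blocks of quasi-simple groups via involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McHugh and Schaeffer Fry's classification of the quasi-simple groups with a non-principal real $2$-block. It is an induction through centralizers of involutory automorphisms, in which Brauer's third main theorem takes the place of Deligne--Lusztig theory.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation permutes the $2$-blocks of a finite group, and the blocks it fixes are called \emph{real}. The principal block is one of them. The others have been studied in \cite{Gow88, GM00, Mur09}, among other places, and are a source of simple modules in characteristic $2$ that carry an invariant quadratic form. In order to answer a question of Gow and Murray \cite[Sec.~5]{GM21} about such modules, McHugh and Schaeffer Fry proved the following.

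\begin{theorem}[{\cite[Thm.~1.1]{MSF}}]\label{thm:main}
The principal block is the only real $2$-block of a finite quasi-simple group $G$ if and only if $G/Z(G)$ is isomorphic to a member of
\[
\cX:=\{M_{11},\ M_{22},\ M_{23},\ M_{24},\ \PSL_3(3),\ \PSU_3(3)\}.
\]
\end{theorem}

Taking this theorem as an input, Zeng and Jiang \cite{ZJ} have since described all finite groups with just one real $2$-block, in analogy with Harris's description \cite{Har85} of the groups with just one block.

The only earlier proof of Theorem \ref{thm:main} known to us is the original one, most of which concerns groups of Lie type in odd characteristic. There the blocks are obtained from semisimple elements of the dual group, constructed type by type. The argument rests on the Brou\'e--Michel theorem and on the Galois equivariance of Lusztig's Jordan decomposition, supplemented by generic character tables and computations in GAP.

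The proof given here needs none of these. It rests on the following observation: if $\sigma$ is an automorphism of $G$ of order $2$, and some normal subgroup of $C_G(\sigma)$ has a non-principal real $2$-block, then so does $G$. For most simple groups it is therefore enough to name one involution. For example, the block is passed upwards along the chain
\[
D_{10},\quad \PSL_2(9),\quad \POmega^+_{12}(3),\quad \type{E}_7(3),\quad \type{E}_8(3),
\]
which begins with the dihedral group of order $10$. Because $\sigma$ may be outer, every simple group of Lie type in odd characteristic outside $\cX$ is reached in this way, and we never have to construct a character of such a group. Besides textbook block theory and the classification of finite simple groups, we use standard facts on involution centralizers, the Steinberg character in characteristic $2$, and the Atlas character tables of ten groups, six of which are the exceptions themselves.

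The general facts about real blocks behind this observation are known, or are small variations on known results. Lemma \ref{lem:central} is contained in \cite[Sec.~3]{ZJ}. Lemma \ref{lem:support} is a form of the pairing argument that gives real defect classes; see \cite{Gow88, GM00}. Proposition \ref{prop:main}(a) follows from \cite[Thm.~4]{GM21}, and for inner automorphisms part (b) amounts to Brauer's third main theorem together with the compatibility of block induction with complex conjugation (see \cite[Lem.~2.7]{RSF}, and \cite{Mur09} for finer local results). We include their proofs, which take a few lines each. Our contribution is the induction that derives Theorem \ref{thm:main} from them.

Section \ref{sec:prelim} contains the block theory. Section \ref{sec:initial} deals with the members of $\cX$, the alternating and sporadic groups, and characteristic $2$. Odd characteristic is the subject of Section \ref{sec:odd}, and the induction is carried out in Section \ref{sec:proof}.

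\section{Preliminaries}\label{sec:prelim}

\subsection{Group-Theoretic Notation}

Groups are finite, except for algebraic groups, which are printed in boldface. An element of $G$ is \emph{real} if $G$ conjugates it to its inverse. The largest normal $2$-subgroup of $G$ is $O_2(G)$, and the group of fixed points of an automorphism $\sigma$ is $C_G(\sigma)$. Simple groups are understood to be nonabelian. In the standard list of simple groups, the only coincidence involving a member of $\cX$ is $\PSU_3(3)\cong\type{G}_2(2)'$; we use this without comment to recognize that a group is not in $\cX$.

\subsection{Characters and Blocks}

Let $k$ be an algebraic closure of $\F_2$. A \emph{block} of $G$ is a primitive idempotent of $Z(kG)$, and $e_G$ denotes the principal block. For $a\in kG$ we write $a(g)$ for the coefficient of $g$ in $a$, and we define $a^\circ\in kG$ by $a^\circ(g)=a(g^{-1})$. The map $a\mapsto a^\circ$ restricts to a $k$-algebra automorphism of $Z(kG)$. For a block $b$, the coefficient $b(g)$ is the reduction of $|G|^{-1}\sum_{\chi\in\Irr(b)}\chi(1)\chi(g^{-1})$, so $\Irr(b^\circ)$ consists of the complex conjugates of the characters in $\Irr(b)$. Thus $b$ is real precisely when $b^\circ=b$.

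We write $\cR$ for the class of groups that have a non-principal real block.

\subsubsection{Standard Facts}
We use the following results, for which we refer to \cite[Chs.~3, 4, 6, 9]{Nav98}.
\begin{itemize}
\item[(B1)] If $N\nor G$ and $G/N$ is a $2$-group, then $e_G=e_N$.
\item[(B2)] Let $t\in G$ be an involution. Discarding the terms outside $C_G(t)$ defines an algebra homomorphism $\Br_t\colon Z(kG)\to Z(kC_G(t))$. We have $\Br_t(b)\neq0$ if $t$ lies in a defect group of the block $b$, and $\Br_t(e_G)=e_{C_G(t)}$ by Brauer's third main theorem.
\item[(B3)] If $C_G(O_2(G))\leq O_2(G)$, then $e_G=1$.
\item[(B4)] The sets $\Irr(b)$ for the blocks $b$ of defect zero are the singletons $\{\chi\}$ with $\chi\in\Irr(G)$ of degree divisible by $|G|_2$. In particular, a group of even order lies in $\cR$ if one such $\chi$ is real-valued.
\end{itemize}

\subsubsection{Central Quotients}
The first lemma lets us move freely between a simple group and its covering groups.

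\begin{lemma}\label{lem:central}
Let $Z\leq Z(G)$. Then $G\in\cR$ if and only if $G/Z\in\cR$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is a $2$-group or has odd order. By \cite[Thms.~9.9, 9.10]{Nav98}, inflation of characters induces a bijection from the blocks of $G/Z$ onto all blocks of $G$ in the first case, and onto the blocks of $G$ lying over $1_Z$ in the second. This bijection commutes with complex conjugation and matches the principal blocks. It remains to see that when $|Z|$ is odd, every real block $b$ of $G$ lies over $1_Z$. All characters in $\Irr(b)$ lie over a single linear character $\lambda$ of $Z$. As $b$ is real, $\lambda=\lambda^{-1}$, and so $\lambda=1_Z$.
\end{proof}

\subsubsection{Real Blocks and Real Elements}
A block $b$ \emph{occurs} in an idempotent $f\in Z(kG)$ if $bf=b$. Each such $f$ is the sum of the blocks occurring in it.

\begin{lemma}\label{lem:support}
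Let $f\in Z(kG)$ be an idempotent with $f^\circ=f$. Then a real block occurs in $f$ if and only if $f(x)\neq0$ for some real element $x$ of $G$.
\end{lemma}

\begin{proof}
If no real block occurs in $f$, then the blocks that do occur fall into pairs $\{b,b^\circ\}$. Hence $f=a+a^\circ$ for some $a\in Z(kG)$, and for real $x$ we get $f(x)=a(x)+a(x^{-1})=2a(x)=0$.

Conversely, suppose that $f$ vanishes on the real elements. Then the conjugacy classes in its support fall into pairs $\{C,C^{-1}\}$, and again $f=a+a^\circ$ for some $a\in Z(kG)$. Let $b$ be a real block, and let $\omega\colon Z(kG)\to k$ be the unique $k$-algebra homomorphism with $\omega(b)=1$. By uniqueness, $\omega(z^\circ)=\omega(z)$ for all $z\in Z(kG)$. Therefore $\omega(f)=2\omega(a)=0$, and $b$ does not occur in $f$.
\end{proof}

\subsection{The Inductive Step}

A real element of a subgroup is real in the whole group. Through Lemma \ref{lem:support}, this has the following consequence for blocks.

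\begin{proposition}\label{prop:main}
Let $H\leq G$ with $H\in\cR$. Suppose that either
\begin{itemize}
\item[(a)] $H\nor G$, or
\item[(b)] $H=C_G(\sigma)$ for an automorphism $\sigma$ of $G$ of order $2$.
\end{itemize}
Then $G\in\cR$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support}, there is a real element $x$ of $H$ with $(1-e_H)(x)\neq0$.

(a) The idempotent $1-e_H$ is central in $kG$, so by Lemma \ref{lem:support} a real block of $G$ occurs in it. This block is not $e_G$, because $1-e_H$ annihilates the trivial module.

(b) Let $A=G\rtimes\langle\sigma\rangle$, so that $C_A(\sigma)=H\times\langle\sigma\rangle$. By (B1) and (B2),
\[
\Br_\sigma(e_G)=\Br_\sigma(e_A)=e_{C_A(\sigma)}=e_H.
\]
Hence $(1-e_G)(x)=(1-e_H)(x)\neq0$, and by Lemma \ref{lem:support} a real block occurs in $1-e_G$.
\end{proof}

\begin{definition}\label{def:D}
A simple group $S$ satisfies condition \eqref{D} if there are a quasi-simple group $G$ with $G/Z(G)\cong S$ and an automorphism $\sigma$ of $G$ of order $2$ such that
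\begin{equation}\tag{$\mathcal{D}$}\label{D}
C_G(\sigma)\text{ has a quasi-simple normal subgroup }K\text{ with }K/Z(K)\notin\cX.
\end{equation}
\end{definition}

\begin{corollary}\label{cor:induction}
Let $S$ be a simple group satisfying \eqref{D}. If every simple group of smaller order lies in $\cX$ or in $\cR$, then $S\in\cR$.
\end{corollary}

\begin{proof}
Take $G$, $\sigma$ and $K$ as in Definition \ref{def:D}. Since $G$ is perfect and $K\neq G$, we have $KZ(G)\neq G$, so $|K/Z(K)|<|S|$. Thus $K/Z(K)\in\cR$. Lemma \ref{lem:central} and Proposition \ref{prop:main} now show in turn that $K$, $C_G(\sigma)$, $G$ and $S$ lie in $\cR$.
\end{proof}

\section{Initial Results}\label{sec:initial}

The character data in this section are taken from \cite{Atlas}, and the centralizers from \cite{Atlas} and \cite[Table~5.3]{GLS3}. The conclusion for the sporadic groups was first recorded in \cite[Sec.~5]{GM21}.

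\begin{lemma}\label{lem:exceptions}
No member of $\cX$ lies in $\cR$.
\end{lemma}

\begin{proof}
For $S\in\cX$, the centralizers of involutions and the irreducible characters of defect zero are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
S & \text{involution centralizers} & \text{characters of defect zero}\\ \hline
M_{11} & \GL_2(3) & \text{two of degree $16$, neither real}\\
M_{22} & 2^4{:}S_4 & \text{none}\\
M_{23} & 2^4{:}\PSL_3(2) & \text{two of degree $896$, neither real}\\
M_{24} & 2^{1+6}{:}\PSL_3(2),\quad 2^6{:}S_5 & \text{none}\\
\PSL_3(3) & \GL_2(3) & \text{four of degree $16$, none real}\\
\PSU_3(3) & \GU_2(3) & \text{two of degree $32$, neither real}
\end{array}
\]
Each centralizer $H$ in the table has $C_H(O_2(H))\leq O_2(H)$. By (B2) and (B3), $\Br_t(e_S)=1$ for every involution $t\in S$. If $b$ is a non-principal block, then $\Br_t(b)=\Br_t(be_S)=0$ for all such $t$, so $b$ has defect zero. By the last column, $b$ is not real.
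\end{proof}

\begin{lemma}\label{lem:sporalt}
The groups $Co_2$, $Th$, $J_4$ and $\tw2\type{F}_4(2)'$ lie in $\cR$. All other sporadic groups outside $\cX$ satisfy \eqref{D}, as do the alternating groups $A_n$ with $n\geq7$.
\end{lemma}

\begin{proof}
The first four groups have real-valued irreducible characters of defect zero, of degrees $2^{18}\cdot7$, $2^{15}\cdot931$, $2^{21}\cdot945$ and $2^{11}$, respectively, so (B4) applies.

In the other cases we take $G$ to be the simple group itself. For $G=A_n$, let $\sigma$ be conjugation by a transposition; then $C_G(\sigma)\cong S_{n-2}$, and we take $K=A_{n-2}$. Each of the nineteen remaining sporadic groups has an automorphism $\sigma$ of order $2$ with the centralizer shown below. It is inner except for $J_3$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{ll|ll|ll}
G & C_G(\sigma) & G & C_G(\sigma) & G & C_G(\sigma)\\ \hline
M_{12} & 2\times S_5 & Suz & (2^2\times\PSL_3(4)).2 & HN & 2.HS.2\\
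J_1 & 2\times A_5 & He & 2^2.\PSL_3(4).2 & Fi_{22} & 2.\PSU_6(2)\\
J_2 & 2^2\times A_5 & O'N & 4.\PSL_3(4).2 & Fi_{23} & 2.Fi_{22}\\
J_3 & \PSL_2(17) & Ru & 2^2\times\tw2\type{B}_2(8) & Fi_{24}' & 2.Fi_{22}.2\\
HS & 2\times A_6.2^2 & Co_1 & (2^2\times\type{G}_2(4)).2 & B & 2.\tw2\type{E}_6(2).2\\
McL & 2.A_8 & Co_3 & 2\times M_{12} & M & 2.B\\
Ly & 2.A_{11} & & & &
\end{array}
\]
In every case the last term $K$ of the derived series of $C_G(\sigma)$ is quasi-simple, with $K/Z(K)\notin\cX$.
\end{proof}

\begin{lemma}\label{lem:char2}
Let $S$ be a simple group of Lie type in characteristic $2$, other than the derived groups $\Sp_4(2)'$, $\type{G}_2(2)'$ and $\tw2\type{F}_4(2)'$. Then $S\in\cR$.
\end{lemma}

\begin{proof}
The Steinberg character of $S$ is irreducible and rational-valued, of degree $|S|_2$ (see \cite[Ch.~6]{Car85}). Now apply (B4). This step is the same as in \cite{MSF}.
\end{proof}

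\section{Groups of Lie Type in Odd Characteristic}\label{sec:odd}

Throughout this section $q$ is a power of an odd prime. The centralizers that appear are all classical and are tabulated in \cite[Sec.~4.5]{GLS3}; we describe the involutions so that they can be checked directly.

\subsection{Linear and Unitary Groups}

\begin{lemma}\label{lem:psl2}
If $q\geq5$, then $\PSL_2(q)\in\cR$.
\end{lemma}

\begin{proof}
Since $q>3$, some $m\in\{q-1,q+1\}$ is not a power of $2$. Let $\sigma$ be the involution in a cyclic maximal torus of $\PGL_2(q)$ of order $m$. Its centralizer $H$ in $\PSL_2(q)$ is dihedral of order $m$. The elements of odd order in $H$ form a nontrivial normal subgroup, and their sum is a central idempotent of $kH$ different from $0$ and $1$. So $H$ has a non-principal block. All characters of a dihedral group are real-valued, so $H\in\cR$, and Proposition \ref{prop:main}(b) applies.
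\end{proof}

\begin{lemma}\label{lem:linear}
If $n\geq3$ and $(n,q)\neq(3,3)$, then $\PSL_n(q)$ and $\PSU_n(q)$ satisfy \eqref{D}.
\end{lemma}

\begin{proof}
Let $J\in\GL_n(q)$ be the identity matrix if $n$ is odd, and $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ if $n$ is even. Let $G$ be $\SL_n(q)$ or
\[
\{g\in\SL_n(q^2)\mid \bar gJg^{\tr}=J\}\cong\SU_n(q),
\]
where the bar raises each entry to its $q$th power. (For even $n$ the form defined by $J$ is skew-Hermitian, and so is a scalar multiple of a Hermitian form.) The map $\sigma(g)=J(g^{\tr})^{-1}J^{-1}$ is an automorphism of $G$ of order $2$, which in the unitary case is just $g\mapsto\bar g$. In both cases, therefore,
\[
C_G(\sigma)=\{g\in\SL_n(q)\mid gJg^{\tr}=J\}.
\]
For even $n$ this is $\Sp_n(q)$, which we take as $K$. For odd $n$ it is $\SO_n(q)$, and we take $K=\Omega_n(q)$. The group $K$ is quasi-simple, since we have excluded $\Omega_3(3)\cong\PSL_2(3)$, and $K/Z(K)\notin\cX$.
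\end{proof}

\subsection{Symplectic and Orthogonal Groups}

\begin{lemma}\label{lem:classical}
Let $G=\Sp(V)$ with $\dim V\geq6$, or $G=\Omega(V)$ with $\dim V\geq5$, where $V$ is a nondegenerate symplectic or quadratic space over $\F_q$. Then $G/Z(G)$ satisfies \eqref{D}.
\end{lemma}

\begin{proof}
Choose a nondegenerate subspace $U$ of dimension $4$, of minus type in the orthogonal case. The latter is possible because $\dim V>4$ and quadratic spaces over $\F_q$ are classified by dimension and discriminant. Let $\sigma$ be conjugation by the isometry that acts as $-1$ on $U$ and as $1$ on $U^\perp$. Then $C_G(\sigma)$ stabilizes $U$ and $U^\perp$. It therefore has the normal subgroup $K=\Sp(U)\cong\Sp_4(q)$ or $K=\Omega(U)\cong\Omega_4^-(q)\cong\PSL_2(q^2)$, respectively, acting trivially on $U^\perp$. For every odd $q$, this group is quasi-simple and $K/Z(K)\notin\cX$.
\end{proof}

\subsection{Exceptional Groups}

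\begin{lemma}\label{lem:exceptional}
The simple groups $\tw2\type{G}_2(q)$ (with $q=3^{2a+1}\geq27$), $\type{G}_2(q)$, $\tw3\type{D}_4(q)$, $\type{F}_4(q)$, $\type{E}_6(q)$, $\tw2\type{E}_6(q)$, $\type{E}_7(q)$ and $\type{E}_8(q)$ satisfy \eqref{D}.
\end{lemma}

\begin{proof}
An involution in $\tw2\type{G}_2(q)$ has centralizer $2\times\PSL_2(q)$, and we take $K=\PSL_2(q)$. The graph automorphism of $\type{G}_2(3)$ that defines $\tw2\type{G}_2(3)$ has order $2$ and fixed group $\tw2\type{G}_2(3)\cong\PSL_2(8).3$, and we take $K=\PSL_2(8)$.

In the remaining cases let $G=\bG^F$, where $\bG$ is simple and simply connected and $F$ is a Frobenius endomorphism. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup. Let $\alpha$ be the highest root, and let $\sigma$ be conjugation by the involution $t=\alpha^\vee(-1)\in G$. As $\alpha$ is long, $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$ for every root $\beta\neq\pm\alpha$. So the roots that are trivial on $t$ form the set $\{\pm\alpha\}\cup\Psi$, where $\Psi$ is the set of roots orthogonal to $\alpha$. In particular $t$ is not central.

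By \cite[Thms.~14.2, 14.16]{MT11}, $C_{\bG}(t)$ is connected and reductive, with root system $\{\pm\alpha\}\cup\Psi$. Hence the root subgroups for $\Psi$ generate an $F$-stable normal subgroup $\bK$ of $C_{\bG}(t)$, and $K:=\bK^F$ is normal in $C_G(\sigma)$. A base of $\Psi$ consists of the simple roots not joined to $-\alpha$ in the extended Dynkin diagram. Thus $\bK$ is the derived subgroup of a Levi subgroup, so it is simply connected \cite[Prop.~12.14]{MT11}, and $K$ can be read from the diagram:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
G/Z(G) & \type{G}_2(q),\ q>3 & \tw3\type{D}_4(q) & \type{F}_4(q) & \type{E}_6(q) & \tw2\type{E}_6(q) & \type{E}_7(q) & \type{E}_8(q)\\ \hline
K & \SL_2(q) & \SL_2(q^3) & \Sp_6(q) & \SL_6(q) & \SU_6(q) & \Spin_{12}^+(q) & \type{E}_7(q)_{\mathrm{sc}}
\end{array}
\]
Each of these groups $K$ is quasi-simple, with $K/Z(K)\notin\cX$.
\end{proof}

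\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $S=G/Z(G)$. By Lemma \ref{lem:central}, we must show that $S\in\cR$ if and only if $S\notin\cX$. One direction is Lemma \ref{lem:exceptions}. For the other, let $S\notin\cX$ and argue by induction on $|S|$. Recall the isomorphisms
\begin{gather*}
A_5\cong\PSL_2(5),\qquad A_6\cong\Sp_4(2)'\cong\PSL_2(9),\qquad \PSp_4(q)\cong\Omega_5(q),\\
\tw2\type{G}_2(3)'\cong\PSL_2(8),\qquad \type{G}_2(2)'\cong\PSU_3(3).
\end{gather*}
In view of these, the classification of finite simple groups shows that $S$ is covered by one of Lemmas \ref{lem:sporalt}, \ref{lem:char2} and \ref{lem:psl2}--\ref{lem:exceptional}. So either $S\in\cR$, or $S$ satisfies \eqref{D}. In the second case $S\in\cR$ by Corollary \ref{cor:induction} and the inductive hypothesis.
\end{proof}

\end{document}
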